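\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Corx}[Thx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\ud}{\overline d}
\newcommand{\ld}{\underline d}
\newcommand{\vep}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\title{$\mathscr B$-free sets and the range of their densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

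\begin{document}
\maketitle

\begin{abstract}
Let $\sB'$ and $\sB^*$ be the tautification and the minimalization of $\sB\subseteq\N$. Dymek, Kasjan and Ku\l aga-Przymus found all patterns of existence of natural density for the three corresponding sets of multiples. We find all possible joint limit sets of their densities in $[1,x]$, together with the upper Banach density: every continuum satisfying a few elementary constraints occurs. In particular, we obtain the complete list of relations between the lower, upper, logarithmic and Banach densities of the three sets. We also give the exact ranges of the lower and upper densities when $\sB'$ or $\sB^*$ is prescribed, and the exact range of the upper Banach density of $\cM_{\sB'}\setminus\cM_\sB$ when $\sB'$ is prescribed. Finally, we answer a question of the same authors by showing that the subshifts of $\sB$ and $\sB'$ always have the same invariant measures.
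\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting}

\paragraph{Sets of multiples}
For $\sB\subseteq\N$ put $\cM_\sB=\bigcup_{b\in\sB}b\N$. For $A\subseteq\N$ and $x\in\N$ write $d_x(A)=|A\cap[1,x]|/x$. The lower limit, upper limit and limit of this sequence are denoted by $\ld(A)$, $\ud(A)$ and $d(A)$. We write $\delta(A)$ for the logarithmic density and
\[
d^*(A)=\lim_{h\to\infty}\max_{m\geq0}\frac1h|A\cap(m,m+h]|
\]
for the upper Banach density. Besicovitch~\cite{Bes} discovered that $d(\cM_\sB)$ may fail to exist, and $\sB$ is called \textbf{Besicovitch} when it does exist. By a theorem of Davenport and Erd\H os~\cite{DE}, one always has $\delta(\cM_\sB)=\ld(\cM_\sB)$.

\paragraph{Dynamics}
Let $\eta=\eta_\sB\in\{0,1\}^\Z$ be the indicator of the integers with no divisor in $\sB$. Its orbit closure $X_\eta$ under the shift is the \textbf{$\sB$-free subshift}, and $\sM(X_\eta)$ is the set of its invariant probability measures. Among them is the \textbf{Mirsky measure} $\nu_\eta$, given by the frequencies of blocks in $\eta$ along a sequence on which $d_x(\cM_\sB)$ tends to $\ld(\cM_\sB)$.

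\paragraph{Tautification and minimalization}
A set is \textbf{primitive} if none of its elements divides another. The set $\sB$ is \textbf{taut} if deleting any one element lowers $\delta(\cM_\sB)$, and \textbf{minimal} if it is primitive and $\eta$ is a Toeplitz sequence. Exactly one taut set $\sB'$ has Mirsky measure $\nu_\eta$~\cite{DKKL}, and exactly one minimal set $\sB^*$ has its subshift contained in $X_\eta$~\cite{KeHer,DKK}. They are the \textbf{tautification} and the \textbf{minimalization} of $\sB$. We put $\eta'=\eta_{\sB'}$ and $\eta^*=\eta_{\sB^*}$.

\subsection{Questions and main results}

If $\sB'$ is Besicovitch, then so is $\sB$~\cite{DKKL}. Keller~\cite{KeIrr} constructed minimal sets that are not Besicovitch. Dymek, Kasjan and Ku\l aga-Przymus~\cite{DKK} then showed that the implication above is the only relation between the Besicovitch properties of $\sB$, $\sB'$ and $\sB^*$, so that six of the eight patterns occur.

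Their result is a statement about the set
\[
\Lambda(\sB)=\Big\{\text{limit points of }\big(d_x(\cM_\sB),d_x(\cM_{\sB'}),d_x(\cM_{\sB^*})\big)\text{ as }x\to\infty\Big\}.
\]
It tells us which of the three coordinate projections of $\Lambda(\sB)$ can be single points.

\begin{question}
Which subsets of $[0,1]^3$ are of the form $\Lambda(\sB)$?
\end{question}

Our main result answers this and prescribes the upper Banach density at the same time. That density is common to the three sets of multiples; see~\eqref{banach}.

\begin{Thx}\label{main}
Let $\Lambda\subseteq[0,1]^3$ and $\gamma\in[0,1]$. There is a non-empty $\sB\subseteq\N$ with $\Lambda(\sB)=\Lambda$ and $d^*(\cM_\sB)=\gamma$ if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item $\Lambda$ is compact and connected, and $0<u\leq v\leq w\leq\gamma$ for all $(u,v,w)\in\Lambda$;
\item $\Lambda$ has a least element in the coordinatewise order, of the form $(a,a,a^*)$;
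\item if $a=a^*$, then $v=w$ for all $(u,v,w)\in\Lambda$;
\item if $\gamma=1$, then $a^*=1$.
\end{enumerate}
\end{Thx}

The lower Banach, lower and logarithmic densities of a set of multiples coincide. Hence the next statement covers all five usual densities of all three sets.

\begin{Corx}\label{numbers}
There is a non-empty $\sB$ with
\begin{gather*}
\delta(\cM_\sB)=\delta(\cM_{\sB'})=a,\qquad \delta(\cM_{\sB^*})=a^*,\qquad d^*(\cM_\sB)=\gamma,\\
\ud(\cM_\sB)=b,\qquad \ud(\cM_{\sB'})=b',\qquad \ud(\cM_{\sB^*})=b^*
\end{gather*}
if and only if
\begin{gather*}
0<a\leq b\leq b'\leq b^*\leq\gamma\leq1,\qquad a\leq a^*\leq b^*,\\
a=a^*\ \Rightarrow\ b'=b^*,\qquad\qquad \gamma=1\ \Rightarrow\ a^*=1.
\end{gather*}
\end{Corx}

The six patterns of~\cite{DKK} are obtained by deciding which of $b=a$, $b'=a$ and $b^*=a^*$ hold. Keller's minimal sets satisfy $\ld<\vep$ and $\ud>1/2-\vep$. By Corollary~\ref{numbers}, minimal sets realize all values $0<\ld\leq\ud\leq d^*<1$.

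Two realization theorems underlie the result of~\cite{DKK}. By \cite[Theorem~A]{DKK}, each taut set is $\sB'$ for some Besicovitch $\sB$. By \cite[Theorem~B]{DKK}, each minimal set is $\sB^*$ for some taut Besicovitch $\sB$. We determine the whole range of densities in both settings.

\begin{Thx}\label{detaut}
For every taut set $\sC$,
\[
\{\ud(\cM_\sB):\sB'=\sC\}=[\delta(\cM_\sC),\ud(\cM_\sC)].
\]
\end{Thx}

\begin{Thx}\label{demin}
Let $\sD$ be minimal. There is a set $\sB$ with $\sB^*=\sD\neq\sB'$ and
\[
\delta(\cM_\sB)=a,\qquad\ud(\cM_\sB)=b,\qquad\ud(\cM_{\sB'})=b'
\]
if and only if $0<a<\delta(\cM_\sD)$ and $a\leq b\leq b'\leq\ud(\cM_\sD)$.
\end{Thx}

The case $\sB'=\sD$ is covered by Theorem~\ref{detaut}. The two theorems of~\cite{DKK} correspond to the left endpoint in Theorem~\ref{detaut} and to one point of the diagonal $a=b=b'$ in Theorem~\ref{demin}.

We turn to the difference between $\sB$ and $\sB'$. An example in which both are Besicovitch and $d^*(\cM_{\sB'}\setminus\cM_\sB)>0$ is given in \cite[Theorem~D]{DKK}. The next theorem says for which tautifications this density can be positive, and how large it can be.

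\begin{Thx}\label{diff}
For every taut set $\sC$,
\[
\{d^*(\cM_\sC\setminus\cM_\sB):\sB'=\sC\}=[0,\,d^*(\cM_\sC)-\delta(\cM_\sC)].
\]
Each value is attained by some $\sB$ with $d(\cM_\sC\setminus\cM_\sB)=0$.
\end{Thx}

For the squares of the primes this interval is $[0,6/\pi^2]$.

The example in~\cite{DKK} rules out one approach to the following problem, which is left open there.

\begin{question}
Does $\sM(X_\eta)=\sM(X_{\eta'})$ hold for every $\sB$?
\end{question}

The equality was proved for the hereditary closures of the two subshifts in~\cite{DKKL}. For the subshifts themselves it was proved in \cite[Theorem~C]{DKS}, assuming that $\eta^*$ is a regular Toeplitz sequence. No assumption is needed.

\begin{Thx}\label{measures}
For every $\sB\subseteq\N$ we have $\sM(X_\eta)=\sM(X_{\eta'})$. In particular, $X_\eta$ and $X_{\eta'}$ have the same topological entropy.
\end{Thx}

\subsection{A continuous family of minimal sets}

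Sets of multiples form a lattice, and tautification and minimalization are homomorphisms of this lattice. We construct an increasing family $(R_t)_{0\leq t\leq1}$ in it such that $R_t$ is generated by a minimal set and has density $t$, uniformly on long intervals. The sets
\begin{equation}\label{interp}
P\cup(U\cap R_t),\qquad 0\leq t\leq1,
\end{equation}
lead from $P$ to $P\cup U$. Their densities vary continuously, and tautness and minimality are preserved. This reduces Theorems~\ref{detaut}--\ref{diff} to extreme cases.

For Theorem~\ref{main} we insert sets of the form~\eqref{interp} on many consecutive intervals, changing $t$ slowly. The multiples created by one interval have become negligible two intervals later, so the densities can be moved down as well as up.

The use of intervals as generators goes back to Besicovitch~\cite{Bes}. We preserve minimality by a variant of Keller's device~\cite{KeIrr} of discarding integers that avoid certain finite sets of primes. Multiplying by sparse primes to prescribe the minimalization comes from the loosening procedure of~\cite{DKK}. Theorem~\ref{measures} is deduced from a result of Keller~\cite{KeTaut} on blocks in taut systems.

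\subsection{Organization of the paper}
Section~\ref{prelim} states the known results that we use, and Section~\ref{tools} develops the interpolation~\eqref{interp}. Theorems~\ref{detaut} and~\ref{demin} are proved in Section~\ref{prescribed}, Theorem~\ref{main} and Corollary~\ref{numbers} in Section~\ref{limits}, and Theorems~\ref{diff} and~\ref{measures} in Section~\ref{last}.

\section{Preliminaries}\label{prelim}

\subsection{Densities}

A subset of $\N$ is a set of multiples exactly when it is closed under multiplication by positive integers. Unions and intersections of such sets are again of this kind, and so is every half-line of integers. Each of them has a unique primitive generating set. For a set of multiples $M$, put $M_{[k]}=\cM_{M\cap[1,k]}$. This set is finitely generated, hence periodic.

\begin{theorem}[Davenport--Erd\H os~\cite{DE}]\label{DE}
For every set of multiples $M$ we have $\delta(M)=\ld(M)=\lim_k d(M_{[k]})$.
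\end{theorem}

It follows that $\delta$ is countably subadditive on sets of multiples, and that $\delta(M)$ is also the lower Banach density of $M$. Behrend's inequality gives, for sets of multiples $M$ and $N$,
\begin{equation}\label{behrend}
\delta(M)<1\text{ and }\delta(N)<1\quad\Longrightarrow\quad\delta(M\cup N)<1;
\end{equation}
see \cite[Corollary~0.14]{Hall}.

We need a qualitative bound for integers with a divisor in an interval. It follows from \cite[Corollary~2]{Ford}, which gives $d_x(\cM_{(y,cy]})\ll_c(\log\min(y,x/y))^{-0.08}$ when $\min(y,x/y)$ is large. The earlier work of Erd\H os and Tenenbaum on this problem is surveyed there.

\begin{theorem}\label{ford}
For $c\geq2$ and $\vep>0$ there is $T(c,\vep)$ such that $d_x(\cM_{(y,cy]})\leq\vep$ whenever $y\geq T(c,\vep)$ and $x/y\geq T(c,\vep)$.
\end{theorem}

\subsection{Canonical sets}

A set $\sA\subseteq\N\setminus\{1\}$ is \textbf{Behrend} if $\delta(\cM_\sA)=1$. The following facts are collected, with references, in \cite[Section~2]{DKK}.

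The set $\sB'$ is obtained by adding to $\sB$ every $c$ such that $c\sA\subseteq\sB$ for some Behrend set $\sA$, and then passing to the primitive set with the same multiples. The set $\sB^*$ is obtained in the same way, with infinite pairwise coprime sets in place of Behrend sets. The set $\sB$ is taut if and only if $\sB'=\sB$, and minimal if and only if $\sB^*=\sB$. Moreover,
\begin{gather}
\cM_\sB\subseteq\cM_{\sB'}\subseteq\cM_{\sB^*},\qquad \delta(\cM_\sB)=\delta(\cM_{\sB'}),\qquad(\sB')^*=\sB^*,\label{basic}\\
X_{\eta^*}\subseteq X_{\eta'}\subseteq X_\eta.\label{chain}
\end{gather}
By~\eqref{chain}, every block of $\eta^*$ occurs in the symmetric sequence $\eta$. With~\eqref{basic} this yields
\begin{equation}\label{banach}
d^*(\cM_\sB)=d^*(\cM_{\sB'})=d^*(\cM_{\sB^*}).
\end{equation}

\subsection{Blocks in taut systems}

Let $\sC^{(L)}$ be the set of elements of $\sC$ with no prime factor larger than $L$. If $\sC$ is primitive, then $\sC^{(L)}$ is finite \cite[Lemma~5.14]{DKKL}.

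\begin{theorem}[Keller {\cite[Proposition~2]{KeTaut}}]\label{keller}
Let $\sC$ be taut and $\sC^{(L)}\subseteq\sA\subseteq\sC$. For every $r\in\N$, the block $\eta_\sA|_{[r+1,r+L]}$ occurs in $\eta_\sC$.
\end{theorem}

\section{Interpolation procedure}\label{tools}

\paragraph{Two lattice homomorphisms}
For a set of multiples $M$ and $n\in\N$, the set $M/n=\{m\in\N:mn\in M\}$ is again a set of multiples. Define
\begin{align*}
M'&=\{n:\delta(M/n)=1\},\\
M^*&=\{n:\text{for every $q\in\N$, some element of $M/n$ is coprime to $q$}\}.
\end{align*}

\begin{lemma}\label{intrinsic}
If $M=\cM_\sB$, then $M'=\cM_{\sB'}$ and $M^*=\cM_{\sB^*}$.
\end{lemma}
\begin{proof}
All four sets contain $M$, so let $n\notin M$. If $c\mid n$ and $c\sA\subseteq\sB$, then $\sA\subseteq M/n$. This gives both inclusions $\supseteq$.

Conversely, $M/n$ is generated by the union of the finitely many sets
\[
\sA_c=\{b/c:b\in\sB,\ \gcd(b,n)=c\},\qquad c\mid n.
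\]
We have $1\notin\sA_c$ and $c\sA_c\subseteq\sB$. If $n\in M'$, then some $\sA_c$ is Behrend by~\eqref{behrend}, so $n\in\cM_{\sB'}$. If $n\in M^*$, we can choose inductively an infinite pairwise coprime subset of $\bigcup_c\sA_c$. Infinitely many of its elements lie in one $\sA_c$, so $n\in\cM_{\sB^*}$.
\end{proof}

We call a set of multiples $M$ \emph{taut} if $M'=M$ and \emph{minimal} if $M^*=M$. By Lemma~\ref{intrinsic}, this means that its primitive generating set has the same property. Finitely generated sets of multiples are minimal, and minimal ones are taut.

\begin{lemma}\label{lattice}
Let $M$, $N$ and $Y_1,Y_2,\dots$ be sets of multiples.
\begin{enumerate}[(a)]
\item The maps $M\mapsto M'$ and $M\mapsto M^*$ commute with finite unions and intersections. In particular, these operations preserve tautness and minimality.
\item If $N$ is taut, $M\subseteq N$ and $\delta(M)=\delta(N)$, then $M'=N$.
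\item If all $Y_j$ are taut and $\sum_j\delta(Y_j)<\infty$, then $\bigcup_jY_j$ is taut.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $M\mapsto M/n$ commutes with unions and intersections. For $M'$, the claim is then clear for intersections and follows from~\eqref{behrend} for unions. For $M^*$, if $m_1\in M/n$ and $m_2\in N/n$ are coprime to $q$, then so is $m_1m_2\in(M\cap N)/n$. If $M/n$ has no element coprime to $q_1$ and $N/n$ has none coprime to $q_2$, then their union has none coprime to $q_1q_2$. The other inclusions follow by monotonicity.

(b) Since $\delta(N\setminus M)=0$, we have $\delta(M/n)=1$ for all $n\in N$. Thus $N\subseteq M'\subseteq N'=N$.

(c) Put $Z_k=\bigcup_{j>k}Y_j$. By (a), $Z_0'=Y_1\cup\dots\cup Y_k\cup Z_k'$ for every $k$. If $n\in Z_k'$, then $1/n\leq\delta(Z_k')=\delta(Z_k)\leq\sum_{j>k}\delta(Y_j)$. For fixed $n$ this fails when $k$ is large, so $Z_0'=Z_0$.
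\end{proof}

\paragraph{The family $(R_t)$}
Let $\mathbf m$ be the Haar measure on $\widehat\Z=\prod_p\Z_p$. For $g\in\widehat\Z$ let $\mathbf e(g)=(\ord_2g,\ord_3g,\ord_5g,\dots)$, with entries in $\{0,1,\dots,\infty\}$. Order these sequences lexicographically by $\preceq$, and put
\[
G(g)=\mathbf m\{f\in\widehat\Z:\mathbf e(f)\succeq\mathbf e(g)\},\qquad R_t=\{n\in\N:G(n)\leq t\}\quad(0\leq t\leq1).
\]
We have $G(mn)\leq G(n)$ and $1/n\leq G(n)\leq1$ for $m,n\in\N$. Hence each $R_t$ is a set of multiples, $R_0=\emptyset$ and $R_1=\N$.

Call $V\subseteq\N$ \emph{$Q$-simple} if $V=\{n:G(n)\leq\tau(n)\}$ for some $Q$-periodic $\tau\colon\N\to[0,1]$, and \emph{simple} if this holds for some $Q$. The class of $Q$-simple sets contains all $R_t$ and all $Q$-periodic sets. It is closed under finite unions and intersections.

\begin{lemma}\label{family}
Each $R_t$ is minimal and has density $t$. Every simple set has a density. For all $Q\in\N$ and $\vep>0$ there is $h(Q,\vep)\in\N$ such that
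\[
\left|\frac{|V\cap I|}{|I|}-d(V)\right|\leq\vep
\]
for every $Q$-simple $V$ and every interval $I\subseteq\N$ with $|I|\geq h(Q,\vep)$.
\end{lemma}
\begin{proof}
Prescribing $\ord_p$ for all $p\leq k$ defines a set of measure at most $\omega_k=\prod_{p\leq k}(1-1/p)$, and $\omega_k\to0$. So the distribution of $\mathbf e$ has no atoms, and
\begin{equation}\label{osc}
|G(g)-G(g')|\leq\omega_k\quad\text{if }\ord_pg=\ord_pg'\text{ for all }p\leq k.
\end{equation}
If $G(n)>t$, take $k$ with $\omega_k<G(n)-t$. By~\eqref{osc}, no element of $R_t/n$ is coprime to $k!$. Thus $R_t$ is minimal.

Suppose that $g\equiv g'$ modulo $\prod_{p\leq k}p^k$. Either~\eqref{osc} applies, or both exponents are at least $k$ at the first prime $p$ where they differ. In the latter case $p^k$ divides every $f$ with $\mathbf e(f)$ between $\mathbf e(g)$ and $\mathbf e(g')$, so $|G(g)-G(g')|\leq2^{-k}$. Hence $G$ is continuous.

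The integral $\int G^k\,d\mathbf m$ is the probability that the first of $k+1$ independent copies of $\mathbf e$ is the smallest. As there are no atoms, it equals $1/(k+1)$. Therefore $G$ is uniformly distributed on $[0,1]$.

A simple set $V$ is thus the trace on $\N$ of a subset of $\widehat\Z$ whose boundary lies in finitely many level sets of $G$, and so is null. Since $g\mapsto g+1$ is uniquely ergodic, $|V\cap I|/|I|$ tends to the measure of that subset as $|I|\to\infty$, uniformly in the position of $I$. In particular $d(R_t)=t$.

Finally, round $\tau$ down and up to multiples of $1/k$. This places any $Q$-simple set between two members of a fixed finite family of simple sets, with densities differing by at most $Q/k$. The uniformity in $V$ follows.
\end{proof}

In particular,
\begin{equation}\label{lip}
d^*(R_t\setminus R_s)=t-s\qquad(s\leq t).
\end{equation}
So, for arbitrary $P,U\subseteq\N$, the densities $\ld$, $\ud$ and $d^*$ of the set~\eqref{interp} are $1$-Lipschitz functions of $t$.

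\section{Detautification and deminimalization with prescribed densities}\label{prescribed}

\begin{proof}[Proof of Theorem~\ref{detaut}]
The inclusion $\subseteq$ follows from~\eqref{basic}. Let $N=\cM_\sC$. Choose $T_1<T_2<\cdots$ such that $d_x(N_{[k]})\leq\delta(N)+1/k$ for $x\geq T_k$, and put
\[
P=\bigcup_{k\geq1}\big(N_{[k]}\cap[T_k,\infty)\big).
\]
If $T_k\leq x<T_{k+1}$, then $P\cap[1,x]\subseteq N_{[k]}$. Hence $\ud(P)\leq\delta(N)$. Each $N_{[k]}\setminus P$ is finite, so $\ld(P)\geq\delta(N)$ by Theorem~\ref{DE}.

By Lemma~\ref{lattice}(b), every set $P\cup(N\cap R_t)$ has tautification $N$. Its upper density moves continuously from $\delta(N)$ to $\ud(N)$ as $t$ goes from $0$ to $1$.
\end{proof}

For Theorem~\ref{demin} we use two parameters and the Poincar\'e--Miranda theorem~\cite{Kulpa}. It states that continuous functions $f,g\colon[0,1]^2\to\mathbb R$ have a common zero if $f(0,t)\leq0\leq f(1,t)$ and $g(s,0)\leq0\leq g(s,1)$ for all $s,t$.

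\begin{proof}[Proof of Theorem~\ref{demin}]
Let $N=\cM_\sD$. If $\sB^*=\sD\neq\sB'$, then $\sB\neq\emptyset$, so $a>0$. Lemma~\ref{lattice}(b) gives $a<\delta(N)$, and the other inequalities follow from~\eqref{basic}.

For the converse, by Theorem~\ref{detaut} and~\eqref{basic}, it is enough to find a taut $M$ with $M^*=N$, $\delta(M)=a$ and $\ud(M)=b'$.

\smallskip\noindent\emph{Three auxiliary sets.}
Take $P=N_{[k]}$ with $d(P)>a$. Next, take primes $p_1<p_2<\cdots$ with $\sum_j1/p_j<a/2$, and put $S=\bigcup_jp_jN_{[j]}\subseteq N$. This set is taut by Lemma~\ref{lattice}(c), and $\delta(S)<a/2$. If $n\in N$, then $p_j\in S/n$ for all $j\geq n$, so $S^*=N$. The union of the terms with $j>l$ has upper density at most $\sum_{j>l}1/p_j$. Hence the union of $S$ with any simple set has a natural density.

Finally, choose $x_j$ with $d_{x_j}(N)\to\ud(N)$. By Theorem~\ref{ford}, we may let them grow so fast that $\sum_{j\geq2}d(\cM_{(x_j/j,x_j]})<a/2$. Then $L=\bigcup_{j\geq2}\cM_{(x_j/j,x_j]}$ is taut and $\delta(L)<a/2$. Since $d_{x_j}(L)\to1$, we have $\ud(N\cap L)=\ud(N)$.

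\smallskip\noindent\emph{Choice of the parameters.}
The set
\[
M_{s,t}=S\cup(P\cap R_s)\cup(N\cap L\cap R_t)
\]
is taut by Lemma~\ref{lattice}(a). It lies between $S$ and $N$, so $M_{s,t}^*=N$. By~\eqref{lip}, the functions
\[
f(s,t)=\delta(M_{s,t})-a,\qquad g(s,t)=\ud(M_{s,t})-b'-(1-t)f(s,t)
\]
are continuous. We have $f(0,t)<0<f(1,t)$. As $M_{s,0}$ has a natural density, $g(s,0)=a-b'\leq0$. Also $g(s,1)=\ud(N)-b'\geq0$. At a common zero of $f$ and $g$, the set $M_{s,t}$ has the required densities.
\end{proof}

\section{Realizable limit sets}\label{limits}

\subsection{Necessity}

Let $\sB\neq\emptyset$, $M=\cM_\sB$, $a=\delta(M)>0$ and $a^*=\delta(M^*)$. The sequence defining $\Lambda(\sB)$ is bounded and its increments tend to zero, so its limit set is compact and connected. Together with~\eqref{basic} and~\eqref{banach}, this gives condition~(i) of Theorem~\ref{main}.

The three coordinates have lower limits $a$, $a$ and $a^*$. By partial summation, their sum has logarithmic mean $2a+a^*$, so its lower limit is at most $2a+a^*$. Hence the three lower limits are attained along a common subsequence, which is~(ii).

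If $a=a^*$, then $M'=M^*$ by Lemma~\ref{lattice}(b), which gives~(iii). If $a^*<1$, then $1\notin M^*$. So $M$ misses the progression $1+q\N$ for some $q$, and $d^*(M)<1$. This is~(iv).

\subsection{The intervals}

For the rest of this section, fix $\Lambda$ and $\gamma$ satisfying (i)--(iv). Fix $\vep\in(0,a)$, with $\vep<a^*-a$ if $a<a^*$.

As $\Lambda$ is compact and connected, for each $j\geq1$ there are points
\[
\lambda_{j,i}=(u_{j,i},v_{j,i},w_{j,i})\in\Lambda,\qquad 1\leq i\leq\ell_j,
\]
where $\ell_j\geq2$, which are $1/j$-dense in $\Lambda$ and satisfy
\[
\lambda_{j,1}=\lambda_{j,\ell_j}=(a,a,a^*),\qquad\|\lambda_{j,i}-\lambda_{j,i-1}\|_\infty\leq1/j.
\]

If $\gamma<1$, choose pairwise disjoint finite sets of primes $\Pi_k$ with $\sum_k\prod_{p\in\Pi_k}(1-1/p)<1-\gamma$, and put $K_j=\bigcap_{k\leq j}\cM_{\Pi_k}$. These sets are finitely generated and decreasing. Each element of $K_j$ has at least $j$ prime factors, so
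\begin{equation}\label{K}
d(K_j)>\gamma,\qquad\bigcap_jK_j=\emptyset.
\end{equation}
If $\gamma=1$, put $K_j=\N$.

We define integers $x_{j,i}$ and finitely generated sets $A_{j,i}$ by induction on $j$. Let $Q_j$ be a multiple of $Q_{j-1}$ (with $Q_0=1$) that is a period of $K_j$ and of all $A_{k,i}$ with $k<j$. Put $h_j=\max(j,h(Q_j,1/j))$ and $\vep_j=2^{-j}\vep/\ell_j$. Choose integers $c_{j,1},\dots,c_{j,\ell_j}\geq2^j$ with $c_{j,i+1}\geq T(c_{j,i},\vep_j)$. Then choose a prime $p_j$ so large that $x_{j,1}=p_j-1$ satisfies
\[
x_{j,1}\geq h_j/\vep_j,\qquad x_{j,1}\geq\max_ic_{j,i},\qquad x_{j,1}\geq c_{j-1,\ell_{j-1}}x_{j-1,\ell_{j-1}}\quad(\text{if }j>1).
\]
Put $x_{j,i+1}=c_{j,i}x_{j,i}$ for $1\leq i<\ell_j$, and write $x_{j,\ell_j+1}=x_{j+1,1}$. Finally, let
\begin{gather*}
I_{j,0}=(x_{j,1},x_{j,1}+h_j],\qquad I_{j,i}=(x_{j,i},x_{j,i+1}]\quad(1\leq i\leq\ell_j),\\
A_{j,i}=\cM_{I_{j,i}}\quad(0\leq i<\ell_j),\qquad A_{j,\ell_j}=\emptyset.
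\end{gather*}

The intervals $I_{j,i}$ with $i\geq1$ partition $(x_{1,1},\infty)$. On $I_{j,i}$ the vector of densities will be close to $\lambda_{j,i}$. The short interval $I_{j,0}$, which contains $p_j$, will control the Banach density and the minimalization.

The union bound, Theorem~\ref{ford} and Lemma~\ref{family} give, respectively,
\begin{align}
d_x(A_{j,0})&\leq\vep_j&&\text{for all }x,\label{small0}\\
d_x(A_{j,i})&\leq\vep_j&&\text{for }1\leq i<\ell_j\text{ and }x\geq x_{j,i+2},\label{small}\\
|d_x(V)-d(V)|&\leq1/j&&\text{for $Q_j$-simple $V$ and }x\geq x_{j,1}.\label{equi}
\end{align}
In particular,
\begin{equation}\label{total}
\sum_{j,i}d(A_{j,i})\leq\vep.
\end{equation}

\subsection{Prescribing one coordinate}

In this subsection $(z_{j,i})$ is one of the arrays $(u_{j,i})$, $(v_{j,i})$, $(w_{j,i})$, and $\alpha=z_{j,1}=z_{j,\ell_j}$ is its least value. All terms $o(1)$ refer to $j\to\infty$ and are uniform in $i$ and $x$.

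Call an array of sets $(U_{j,i})$, $1\leq i\leq\ell_j$, \emph{slow} if each $U_{j,i}$ is $Q_j$-simple and $d(U_{j,i}\triangle U_{j,i-1})=o(1)$ for $2\leq i\leq\ell_j$.

\begin{lemma}\label{track}
Let $(U_{j,i})$ be slow, and let $P_j$ be $Q_j$-simple with $d(P_j)\to\alpha$. Suppose that the sets $V_{j,i}=P_j\cup(U_{j,i}\cap R_{t_{j,i}})$ satisfy $d(V_{j,i})=z_{j,i}+o(1)$ for $1\leq i\leq\ell_j$. Then $(V_{j,i})$ is slow.

Suppose further that $M\subseteq\N$ satisfies, for every $j$:
\begin{enumerate}[(a)]
\item $P_j\setminus M$ is finite, and $A_{j,i}\cap V_{j,i}\subseteq M$ for $1\leq i\leq\ell_j$;
\item $M\cap[1,x_{j+1,1}]\subseteq P_j\cup A_{j,0}\cup\bigcup_{i\geq1}(A_{j,i}\cap V_{j,i})$.
\end{enumerate}
Then
\begin{equation}\label{follows}
d_x(M)=z_{j,i}+o(1)\qquad(x\in I_{j,i},\ 1\leq i\leq\ell_j).
\end{equation}
\end{lemma}
\begin{proof}
For $i\geq2$ put $W=P_j\cup(U_{j,i-1}\cap R_{t_{j,i}})$. Then $d(W\triangle V_{j,i})=o(1)$. One of $W$ and $V_{j,i-1}$ contains the other, so
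\[
d(W\triangle V_{j,i-1})=|d(W)-d(V_{j,i-1})|\leq|z_{j,i}-z_{j,i-1}|+o(1)=o(1).
\]
Thus $(V_{j,i})$ is slow.

Let $x\in I_{j,i}$. The sets $A_{j,k}$ with $k>i$ do not meet $[1,x]$. By (b),
\[
M\cap[1,x]\subseteq V_{j,i}\cup V_{j,i-1}\cup A_{j,0}\cup\bigcup_{1\leq k\leq i-2}A_{j,k},
\]
where $V_{j,i-1}$ is omitted if $i=1$. Slowness and \eqref{small0}--\eqref{equi} give $d_x(M)\leq z_{j,i}+\ell_j\vep_j+o(1)=z_{j,i}+o(1)$.

For the lower bound, let first $1<i<\ell_j$. By (a), $M$ contains $V_{j,i-1}\cap V_{j,i}\cap(x_{j,i-1},x]$. Since $x_{j,i-1}\leq2^{-j}x$, slowness and~\eqref{equi} give $d_x(M)\geq z_{j,i}-o(1)$. If $i\in\{1,\ell_j\}$, then $z_{j,i}=\alpha$, and the same bound follows from $\ld(M)\geq\lim_jd(P_j)=\alpha$.
\end{proof}

Each inserted piece raises the lower density slightly. In the next lemma we compensate by shrinking a base set $R_r$.

\begin{lemma}\label{steer}
Let $U_{j,i}$, $0\leq i\leq\ell_j$, be minimal $Q_j$-simple sets of multiples. Suppose that the part of this array with $i\geq1$ is slow and satisfies $d(U_{j,i})\geq z_{j,i}-o(1)$. Let $\beta\in[\alpha,1]$. Then there are $r\in[\alpha-\vep,\alpha]$ and $t_{j,i}\in[0,1]$ such that the sets
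\begin{align*}
Y_j&=\bigcup_{i=0}^{\ell_j}(A_{j,i}\cap U_{j,i}\cap R_{t_{j,i}}),& P_j&=R_r\cup\bigcup_{k<j}Y_k,\\
V_{j,i}&=P_j\cup(U_{j,i}\cap R_{t_{j,i}}),& M&=\bigcup_jP_j
\end{align*}
satisfy all hypotheses of Lemma~\ref{track}. The sets $P_j$ and $V_{j,i}$ are minimal, $M$ is taut, and
\begin{equation}\label{absorb}
A_{j,i}\cap V_{j,i}\subseteq P_{j+1}\qquad(0\leq i\leq\ell_j).
\end{equation}
If $d(U_{j,0})\geq\beta$ for all $j$, then $d(V_{j,0})\to\beta$. If $\beta=1$, then $t_{j,0}=1$ for all $j$.
\end{lemma}
\begin{proof}
Put $z_{j,0}=\beta$. Suppose that $Y_k$ has been defined for $k<j$. The set $Z_j=\bigcup_{k<j}Y_k$ is $Q_j$-simple, and $d(Z_j)\leq\vep<\alpha$ by~\eqref{total}. By continuity there is a least $r_j$ with $d(R_{r_j}\cup Z_j)=\alpha$, and $\alpha-\vep\leq r_j\leq\alpha$. For $0\leq i\leq\ell_j$, let $t_{j,i}$ be the largest $t\in[0,1]$ such that
\begin{equation}\label{choice}
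d\big(R_{r_j}\cup Z_j\cup(U_{j,i}\cap R_t)\big)\leq z_{j,i}.
\end{equation}
It exists because $z_{j,i}\geq\alpha$. This defines $Y_j$.

At $t=t_{j,i}$, either equality holds in~\eqref{choice} or $t_{j,i}=1$. In both cases the left-hand side is at least $\min(z_{j,i},d(U_{j,i}))$. Since $Z_j$ increases, $r_j$ decreases to a limit $r$. Replacing $r_j$ by $r$ changes each of the densities above by at most $r_j-r=o(1)$. This proves the assertions on $d(P_j)$, $d(V_{j,i})$ and $t_{j,0}$.

Inclusion~\eqref{absorb} holds by definition and gives (a) of Lemma~\ref{track}. Condition (b) holds because $Y_k\subseteq(x_{k,1},\infty)$. The sets $Y_j$, $P_j$ and $V_{j,i}$ are minimal by Lemma~\ref{lattice}(a). The set $M$ is taut by Lemma~\ref{lattice}(c) and~\eqref{total}.
\end{proof}

\subsection{The realization theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Only sufficiency remains. We construct sets of multiples $M_3\supseteq M_2\supseteq M_1$, in this order. A superscript $(k)$ marks the objects belonging to $M_k$.

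\smallskip\noindent\emph{The minimal set.}
If $\gamma=1$, then $w_{j,i}=1$ by (iv). In that case put $r^{(3)}=1$ and $M_3=P^{(3)}_j=V^{(3)}_{j,i}=\N$.

If $\gamma<1$, apply Lemma~\ref{steer} with $z=w$, $\beta=\gamma$ and $U_{j,i}=K_j$ for all $i$, and call the result $M_3$. It is contained in the minimal set $P_j\cup K_j$ for every $j$. By~\eqref{K},
\[
M_3^*\subseteq\bigcap_j(P_j\cup K_j)\subseteq M_3,
\]
so $M_3$ is minimal.

We check that $d^*(M_3)=\gamma$. By~\eqref{absorb}, $M_3$ contains $V_{j,0}\cap I_{j,0}$. By the choice of $h_j$, this set fills a proportion $\gamma+o(1)$ of $I_{j,0}$, and $|I_{j,0}|\to\infty$. Hence $d^*(M_3)\geq\gamma$.

For the opposite inequality put $\theta_k=\sup\{t_{j,i}:j\geq k,\ 0\leq i\leq\ell_j\}$. Then $M_3$ lies in the simple set $P_k\cup(K_k\cap R_{\theta_k})$. By Lemma~\ref{family} and~\eqref{lip},
\[
d^*(M_3)\leq\sup_{j\geq k,\,i}d\big(P_k\cup(K_k\cap R_{t_{j,i}})\big)\leq\sup_{j\geq k,\,i}\big(d(V_{j,i})+d(K_k)-d(K_j)\big).
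\]
Here $d(V_{j,i})\leq\gamma+o(1)$, and the sequence $d(K_j)$ converges. Letting $k\to\infty$ gives $d^*(M_3)\leq\gamma$.

\smallskip\noindent\emph{The taut set.}
If $a=a^*$, then $v_{j,i}=w_{j,i}$ by (iii). In that case take $M_2=M_3$, with the same auxiliary sets.

If $a<a^*$, apply Lemma~\ref{steer} with
\[
z=v,\qquad\beta=1,\qquad U_{j,0}=P_j^{(3)},\qquad U_{j,i}=V^{(3)}_{j,i}\quad(i\geq1).
\]
This is allowed because $(V^{(3)}_{j,i})$ is slow and $v_{j,i}\leq w_{j,i}$. We obtain a taut set $M_2$. We have $r^{(2)}\leq a<a^*-\vep\leq r^{(3)}$, and $Y_j^{(2)}\subseteq P^{(3)}_{j+1}$ by~\eqref{absorb}. Hence $M_2\subseteq M_3$.

If $n\in M_3$, then $p_jn\in A_{j,0}\cap P_j^{(3)}\subseteq M_2$ for all large $j$, since $t^{(2)}_{j,0}=1$. So $n\in M_2^*$. Thus $M_2^*=M_3$ in both cases.

\smallskip\noindent\emph{The set $\sB$.}
As $t$ runs through $[0,1]$, the density of $P_j^{(2)}\cup(V^{(2)}_{j,i}\cap R_t)$ moves continuously from $a+o(1)$ to $v_{j,i}+o(1)$. Since $a\leq u_{j,i}\leq v_{j,i}$, we can choose a set $V^{(1)}_{j,i}$ of this form with density $u_{j,i}+o(1)$. Define the set of multiples
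\[
M_1=\bigcup_{k\geq1}\Big[\big(P_k^{(2)}\cap(x_{k,1},\infty)\big)\cup\bigcup_{i\geq1}\big(A_{k,i}\cap V^{(1)}_{k,i}\big)\Big].
\]
By~\eqref{absorb}, the $k$-th bracket is contained in $P_{k+1}^{(2)}\cap(x_{k,1},\infty)$. It follows that $M_1\subseteq M_2$, and that Lemma~\ref{track} applies to $M_1$ with $z=u$, $P_j=P_j^{(2)}$ and $U_{j,i}=V^{(2)}_{j,i}$.

Now~\eqref{follows} holds for all three sets:
\begin{equation}\label{vector}
\big(d_x(M_1),d_x(M_2),d_x(M_3)\big)=\lambda_{j,i}+o(1)\qquad(x\in I_{j,i},\ 1\leq i\leq\ell_j).
\end{equation}
In particular $\ld(M_1)=\ld(M_2)=a$, so $M_1'=M_2$ by Theorem~\ref{DE} and Lemma~\ref{lattice}(b). By~\eqref{basic}, $M_1^*=M_2^*=M_3$.

Let $\sB$ be the primitive generating set of $M_1$. Since the points $\lambda_{j,i}$ are $1/j$-dense in the compact set $\Lambda$, \eqref{vector} gives $\Lambda(\sB)=\Lambda$. By~\eqref{banach}, $d^*(\cM_\sB)=d^*(M_3)=\gamma$.
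\end{proof}

\begin{proof}[Proof of Corollary~\ref{numbers}]
The numbers $b$, $b'$ and $b^*$ are the maxima of the coordinates on $\Lambda(\sB)$, so necessity follows from (i)--(iv). For sufficiency, apply Theorem~\ref{main} to the segment joining $(a,a,a^*)$ to $(b,b',b^*)$.
\end{proof}

\begin{remark}
We have $\sB'\neq\sB^*$ exactly when $a<a^*$. Replacing $M_1$ by $M_1\cap(\min M_2,\infty)$ changes neither the densities nor the two canonical sets. So whenever $a<a^*$, the sets $\sB$, $\sB'$ and $\sB^*$ can be taken primitive and pairwise distinct.
\end{remark}

\section{The set \texorpdfstring{$\cM_{\sB'}\setminus\cM_\sB$}{M(B') minus M(B)} and invariant measures}\label{last}

Both proofs in this section use the following observation.

\begin{lemma}\label{null}
Let $M$ be a set of multiples and let $F\subseteq M'$ be finitely generated. Then $d^*(F\setminus M)=0$.
\end{lemma}
\begin{proof}
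The set $F\setminus M$ lies in the periodic set $F\setminus M_{[k]}$. The density of the latter is at most $\delta(M')-d(M_{[k]})$, which tends to zero by Theorem~\ref{DE} and~\eqref{basic}.
\end{proof}

\subsection{Upper Banach density}

\begin{proof}[Proof of Theorem~\ref{diff}]
Put $N=\cM_\sC$ and $\kappa=d^*(N)-\delta(N)$. As $N_{[k]}\subseteq N$ is periodic,
\begin{equation}\label{kappa}
d^*(N\setminus N_{[k]})=d^*(N)-d(N_{[k]})\searrow\kappa.
\end{equation}
If $M'=N$, then Lemma~\ref{null} gives $d^*(N\setminus M)\leq d^*(N\setminus N_{[k]})$ for every $k$. Hence $d^*(N\setminus M)\leq\kappa$.

To attain this bound we remove points of $N$ from long intervals. Their divisors must be removed too, so we select points with few divisors.

Fix $h\geq1$ and put $\theta=2^{-h}/h$. Take a finite set $\Pi$ of primes larger than $h$ with $\prod_{p\in\Pi}(1-1/p)\leq\theta^2$, and let $k=\prod_{p\in\Pi}p$. By~\eqref{kappa}, some interval $I$ of $h$ integers contains at least $\kappa h$ points of $N\setminus N_{[k]}$. For $n\in I$ put
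\[
\rho(n)=\prod_{p\in\Pi,\ p\nmid n}\Big(1-\frac1p\Big).
\]
No prime in $\Pi$ divides two elements of $I$, so $\rho(n)\rho(n')\leq\theta^2$ for distinct $n,n'\in I$. Thus $\rho(n)>\theta$ for at most one $n\in I$, and the set
\[
E_h=\{n\in I\cap(N\setminus N_{[k]}):\rho(n)\leq\theta\}
\]
has at least $\kappa h-1$ elements.

Let $D_h$ be the finite set of elements of $N$ that divide some element of $E_h$. It is disjoint from $N_{[k]}$, so $D_h\subseteq(k,\infty)$. The divisors of $n$ avoid every $p\in\Pi$ with $p\nmid n$, so they lie in a $k$-periodic set of density $\rho(n)$. Therefore
\[
d_x(D_h)\leq2h\theta=2^{1-h}\qquad\text{for all }x.
\]
Since each $D_h$ is finite, $D=\bigcup_hD_h$ has density zero. Since $D\supseteq E_h$ for all $h$, we have $d^*(D)\geq\kappa$.

Every element of $N$ dividing an element of $D$ belongs to $D$. Hence $N\setminus D$ is a set of multiples, and so is $M_t=(N\setminus D)\cup(N\cap R_t)$. The set $N\setminus M_t=D\setminus R_t$ has density zero, so $M_t'=N$ by Lemma~\ref{lattice}(b). By~\eqref{lip}, $d^*(D\setminus R_t)$ moves continuously from $\kappa$ to $0$ as $t$ goes from $0$ to $1$.
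\end{proof}

\subsection{Invariant measures}

Although $\cM_{\sB'}\setminus\cM_\sB$ can have large Banach density, only finitely many elements of $\sB'$ can prevent a block of a given length from occurring in $\eta'$. This allows us to use Lemma~\ref{null}.

\begin{proof}[Proof of Theorem~\ref{measures}]
Put $\sC=\sB'$ and fix $L\in\N$. Let $Z\subseteq\Z$ be the set of integers that have a divisor in $\sC^{(L)}$ but none in $\sB$. The set $\sC^{(L)}$ is finite and $Z=-Z$. By Lemma~\ref{null}, $Z$ has zero upper Banach density in $\Z$.

We claim that if an interval $I\subseteq\Z$ of $L$ integers is disjoint from $Z$, then $\eta|_I$ occurs in $\eta'$. For each $n\in I$ with $\eta(n)=0$, choose $c_n\in\sC$ dividing $n$. Let $\sA$ consist of $\sC^{(L)}$ and these $c_n$. Every zero of $\eta$ in $I$ is then a zero of $\eta_\sA$.

Conversely, let $m\in I$ be divisible by some $c\in\sA$. If $c\in\sC^{(L)}$, then $\eta(m)=0$ because $m\notin Z$. Otherwise $c=c_n$ for some $n$, and $c>L$. Since $c\mid m-n$, we get $m=n$, and again $\eta(m)=0$.

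Thus $\eta|_I=\eta_\sA|_I$. As $\sA$ is finite, $\eta_\sA$ is periodic, so this block also appears in $\eta_\sA$ at arbitrarily large positive positions. Theorem~\ref{keller} proves the claim.

Let $B$ be a block of length $L$ that does not occur in $\eta'$. By the claim, every occurrence of $B$ in $\eta$ meets $Z$. So these occurrences have zero upper Banach density, and $B$ has frequency zero in every point of $X_\eta$. By the ergodic theorem, the cylinder of $B$ is null for every $\mu\in\sM(X_\eta)$.

The complement of $X_{\eta'}$ is a countable union of shifts of such cylinders, with $L$ varying. Hence $\mu(X_{\eta'})=1$, that is, $\sM(X_\eta)\subseteq\sM(X_{\eta'})$. The opposite inclusion follows from~\eqref{chain}. The entropies are equal by the variational principle.
\end{proof}

\begin{remark}
By \cite[Theorem~2]{KeTaut}, the support of $\nu_\eta=\nu_{\eta'}$ is $X_{\eta'}$. Theorem~\ref{measures} therefore says that every invariant measure of a $\sB$-free subshift is carried by the support of its Mirsky measure.
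\end{remark}

\end{document}
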